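\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A classification of Baumslag-Solitar actions on surfaces with (pseudo)-Anosov elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diam}{diam}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Let $BS(m,n)=\langle a,b: ab^ma^{-1}=b^n\rangle$ with $1\le|m|<|n|$, and let $h$ be a (pseudo)-Anosov homeomorphism of a closed orientable surface, with stretch factor $\lambda$. We prove that $hf^mh^{-1}=f^n$ holds for some homeomorphism $f$ of infinite order if and only if $\lambda<|n/m|$ and the unstable foliation has an orientation that $h$ multiplies by the sign of $n/m$. The group $\langle f,h\rangle$ is then virtually metabelian, and no faithful action of a non-solvable Baumslag-Solitar group has a (pseudo)-Anosov element. These results come from a description of all groups of homeomorphisms that contain $h$ and commensurate an infinite abelian subgroup of finite rank. The rank hypothesis can be dropped for conservative actions, but not in general.
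\end{abstract}

\section{Introduction}

The groups $BS(m,n)=\langle a,b: ab^ma^{-1}=b^n\rangle$ were introduced in \cite{bs}. Inverting $a$ exchanges $m$ and $n$, so we assume $1\le|m|\le|n|$. The group is solvable if $|m|=1$, and contains a non-abelian free group otherwise. When $|m|<|n|$ the element $b$ is distorted, which makes these groups a basic test case for rigidity in surface dynamics (see \cite{fh}).

Alonso, Guelman and Xavier \cite{agx} studied actions of $BS(1,n)$, $n\ge2$, in which $a$ acts as a (pseudo)-Anosov homeomorphism with stretch factor $\lambda$. They proved that such an action is not faithful if $\lambda>n$, or if the surface is a torus and $b$ preserves area, and they asked what happens for $\lambda<n$. Guelman and Liousse \cite{gl} ruled out faithful $C^1$ actions on the torus, and planar actions with a linear generator are treated in \cite{agrx}. Hurtado and Xue \cite{hx} showed that $C^r$ actions, $r>2$, of hyperbolic extensions $\Z^2\rtimes\Z$ on $\T^2$ with an Anosov generator are virtually conjugate to affine ones. They also proved that a group of $C^1$ diffeomorphisms of $\T^2$ with an Anosov element and no non-abelian free subgroup virtually preserves a foliation. Bowden, Hensel and Webb \cite{bhw} extended this last result to homeomorphisms and to higher genus.

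Here we treat all pairs $(m,n)$, with no regularity assumption. In what follows $S$ is a closed connected orientable surface of genus at least one, and $h:S\to S$ is a (pseudo)-Anosov homeomorphism with stretch factor $\lambda>1$ and invariant foliations $\F^u$, $\F^s$. On the torus we use coordinates in which $h$ is linear. Homeomorphisms may reverse the orientation of $S$.

We call a real number $\kappa$ {\it admissible} if
\begin{itemize}
\item $|\kappa|>\lambda$;
\item $\F^u$ is orientable, and $h$ preserves its orientation if $\kappa>0$ and reverses it if $\kappa<0$.
\end{itemize}
A {\it $\kappa$-flow} is a continuous flow $(\phi_t)$ on $S$, with orbits contained in leaves of $\F^u$, such that $\phi_t\ne\id$ for $t\ne0$ and
$$h\phi_th^{-1}=\phi_{\kappa t}.$$

\begin{teo}\label{equation}
Let $1\le|m|<|n|$. There is a homeomorphism $f$ of infinite order with $hf^mh^{-1}=f^n$ if and only if $n/m$ is admissible. Every such $f$ has a power that is the time-one map of an $(n/m)$-flow.
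\end{teo}

\begin{teo}\label{faithful}
Let $1\le|m|\le|n|$.
\begin{enumerate}
\item If an action of $BS(m,n)$ on $S$ has a (pseudo)-Anosov element and $b$ acts with infinite order, then its image is virtually metabelian. In particular, for $|m|\ge2$ no faithful action has a (pseudo)-Anosov element.
\item There is a faithful action of $BS(m,n)$ in which $a$ acts as $h$ if and only if $|m|=1$ and $n/m$ is admissible.
\end{enumerate}
\end{teo}

The case $m=1$ answers the question from \cite{agx}. For $|m|\ge2$ the relation may have solutions of infinite order, but they always satisfy further relations.

The property of $BS(m,n)$ behind both theorems is that it commensurates $\langle b\rangle$. We deduce them from the next two results. These also apply to generalized Baumslag-Solitar groups and to polycyclic groups.

\begin{teo}\label{structure}
Let $G$ be a group of homeomorphisms of $S$ that contains $h$ and commensurates an infinite abelian subgroup $A\subset G$ of finite rank. Then one of the following holds:
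\begin{enumerate}
\item $G$ is virtually cyclic;
\item $S=\T^2$ and $G$ consists of affine maps;
\item after replacing $h$ by $h^{-1}$ if necessary, there is a $\kappa$-flow $(\phi_t)$, with $\kappa$ admissible, that contains a finite index subgroup of $A$, and the elements of $G$ of the form $\phi_th^k$ make up a finite index subgroup of $G$.
\end{enumerate}
\end{teo}

\begin{teo}\label{flows}
For every admissible $\kappa$ there is a $\kappa$-flow.
\end{teo}

The linear unstable flow on the torus is rescaled by $\pm\lambda$; this is the example of Mess \cite{fh}. The flows of Theorem \ref{flows} are different: they have fixed points, and they exist in every genus. Taking for $\kappa$ a quadratic unit shows that the rigidity theorem of \cite{hx} fails for homeomorphisms.

In the conservative setting the third alternative disappears. This extends the second theorem of \cite{agx} to all genera and all exponents.

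\begin{teo}\label{conservative}
Let $G$ contain $h$ and commensurate an infinite abelian subgroup $A\subset G$ of any rank. If $A$ preserves a Borel probability measure of full support, then item 1 or item 2 of Theorem \ref{structure} holds. In particular, if $f$ preserves such a measure and $hf^mh^{-1}=f^n$ with $1\le|m|<|n|$, then $f$ has finite order.
\end{teo}

Without an invariant measure the rank hypothesis is needed:

\begin{prop}\label{rank}
Theorem \ref{structure} is false for $A$ of infinite rank, already for $S=\T^2$ and $G\cong\Z\wr\Z$.
\end{prop}

We borrow three ideas from \cite{agx}: measuring displacements with the transverse measures, passing to the orientation cover, and proving that the displacement along leaves has constant sign. Our groups may contain free subgroups, so \cite{hx,bhw} do not provide an invariant foliation. We obtain it by showing that, outside the first two cases, $A$ stretches very small sets into long thin ones. This also makes $A$ topologically transitive. Transitivity gives a total order on the maps that commute with $A$ and slide along leaves, and H\"older's theorem then produces the flow.

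We do not address actions in which $h$ is only isotopic to a (pseudo)-Anosov map. It would also be interesting to know the best modulus of continuity of a $\kappa$-flow.

\section{Preliminaries}

\subsection{Definitions and notations}

We write $\homeo_0(S)$ for the group of homeomorphisms isotopic to the identity, and $[g]$ for the class of $g$ in $\Mod(S)=\homeo(S)/\homeo_0(S)$. A group $G$ {\it commensurates} $A$ if $A\cap gAg^{-1}$ has finite index in $A$ for all $g\in G$. The {\it rank} of an abelian group $A$ is $\dim_\Q A\otimes\Q$.

We use the following results.
\begin{itemize}
\item A compact group of homeomorphisms of $S$ is a Lie group. This is the classical two-dimensional case of the Hilbert-Smith conjecture; see \cite{pardon} for a proof.
\item Elements of infinite order in $\Mod(S)$ are undistorted \cite{flm} (for the torus, because $GL_2(\Z)$ is virtually free). Hence, if the $p$-th and $q$-th powers of such an element are conjugate, then $|p|=|q|$.
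\item (H\"older's theorem.) A group with an Archimedean bi-invariant total order embeds in $(\R,+)$ as an ordered group.
\end{itemize}

\subsection{(Pseudo)-Anosov homeomorphisms}

The measured foliations of $h$ define a singular flat structure. In its local coordinates $(x,y)$ the foliation $\F^u$ is horizontal, $\F^s$ is vertical, and $h$ has derivative $\mathrm{diag}(\pm\lambda,\pm\lambda^{-1})$. Singularities have at least three prongs, and a singularity together with its separatrices counts as one leaf. A {\it segment} is a compact arc in a leaf. It is {\it regular} if it contains no singularity.

Let $d$ be the flat distance, on $S$ and on the universal cover $\tilde S$. For $z,w\in\tilde S$ let $d_x(z,w)$ and $d_y(z,w)$ be the infima of $\int|dx|$ and $\int|dy|$ over paths from $z$ to $w$. The flat geodesic realizes both, so
$$\max(d_x,d_y)\le d\le d_x+d_y.$$
The leaves in $\tilde S$ are closed and convex, and each is a line or a star. Two points lie on the same horizontal leaf exactly when $d_y$ vanishes on them. The {\it height} of a subset of $\tilde S$ is its $d_y$-diameter.

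The next facts are standard. See \cite{fm,flp}, and \cite{mc,mp} for item 3.

\begin{lema}\label{facts}
\begin{enumerate}
\item Every sufficiently long segment meets a given non-empty open subset of $S$. Both foliations are uniquely ergodic.
\item The periodic points of $h$ are dense, and the leaves are the stable and unstable sets of $h$.
\item The classes of the homeomorphisms preserving $\F^u$ form a virtually cyclic subgroup of $\Mod(S)$.
\item A closed $h$-invariant subgroup of $\T^2$ is finite or equal to $\T^2$.
\end{enumerate}
\end{lema}

\begin{lema}\label{thin}
Let $K_i\subset\tilde S$ be path connected sets whose diameters tend to $\infty$ and whose heights tend to $0$.
\begin{enumerate}
\item Every non-empty open subset of $S$ meets the projection of some $K_i$.
\item If $g$ is a lift of a homeomorphism of $S$ and the heights of $g(K_i)$ tend to $0$, then $g$ sends each horizontal leaf into a horizontal leaf.
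\end{enumerate}
\end{lema}

\begin{proof}
Moving $K_i$ by a deck transformation does not affect the hypotheses, so we may assume that all the $K_i$ meet a fixed compact set. Given $R>0$, take paths of diameter $R$ in $K_i$ starting in that set. A subsequence converges, in the Hausdorff metric, to a continuum of diameter $R$ and height $0$. This continuum lies in a leaf, so it contains a horizontal segment $I_R$ of length $R$. Item 1 now follows from Lemma \ref{facts}.

Under the hypothesis of item 2, each $g(I_R)$ has height $0$. By Lemma \ref{facts}, every regular horizontal segment is a limit of deck translates of subsegments of the $I_R$, so its image has height $0$. By continuity the same holds for whole leaves.
\end{proof}

\subsection{Homeomorphisms isotopic to the identity}

Each $g\in\homeo_0(S)$ has a lift commuting with the deck group. We denote it by $g$ too; it has bounded displacement. On the torus any lift will do. In higher genus this lift is unique, and it has a fixed point because $\chi(S)\ne0$. Define
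$$X(g)=\sup_{z,w\in\tilde S}|d_x(gz,gw)-d_x(z,w)|,\qquad Y(g)=\sup_{z,w\in\tilde S}|d_y(gz,gw)-d_y(z,w)|.$$
These numbers are finite and independent of the lift. The functions $X$ and $Y$ are subadditive, invariant under inversion and lower semicontinuous, and
\begin{equation}\label{scaling}
X(hgh^{-1})=\lambda X(g),\qquad Y(hgh^{-1})=\lambda^{-1}Y(g).
\end{equation}

Let $\PP\subset\homeo_0(S)$ be the subgroup that preserves $\F^u$. Let $\LL\subset\PP$ consist of the elements having a lift as above that preserves each horizontal leaf of $\tilde S$. Such a lift is unique, and for elements of $\LL$ we always use it. Every homeomorphism preserving $\F^u$ normalizes $\PP$ and $\LL$.

\begin{lema}\label{leafwise}
\begin{enumerate}
\item In genus at least two, $\PP=\LL$. On the torus, lifts of elements of $\PP$ have the form $(x,y)\mapsto(x+u(x,y),y+c)$ with $u$ bounded. In both cases $Y=0$ on $\PP$, and $\PP/\LL$ is abelian.
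\item An element of $\homeo_0(S)$ preserving both foliations is the identity or a translation of $\T^2$.
\item For $k\neq0$, the centralizer of $h^k$ in $\homeo(S)$ is virtually cyclic.
\end{enumerate}
\end{lema}

\begin{proof}
For $g\in\PP$ consider the function $d_y(z,gz)$, or $y(gz)-y(z)$ on the torus. It is continuous, descends to $S$ and is constant on horizontal leaves, so it is constant. In higher genus it vanishes at a fixed point. This proves item 1, and item 2 follows by applying it to both foliations.

The centralizer of $h^k$ preserves both foliations, so its image in $\Mod(S)$ is virtually cyclic. By item 2 the kernel is trivial or consists of translations by fixed points of $h^k$, so it is finite.
\end{proof}

An element of $\LL$ fixes the singularities. Having bounded displacement, it also fixes the ends of each horizontal leaf of $\tilde S$. So it is increasing on each nonsingular leaf and on each separatrix. In particular $\LL$ is torsion free.

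Suppose that $\F^u$ is oriented. Then $x$ is a globally defined function on $\tilde S$, and for $g\in\LL$ the signed displacement $\delta_g=x\circ g-x$ descends to a continuous function on $S$. We put $\|g\|=\max|\delta_g|$, and write $g\le g'$ if $\delta_g\le\delta_{g'}$. This is a bi-invariant partial order on $\LL$. Conjugation by $\PP$ preserves it. Conjugation by $h$ preserves or reverses it, according to the action of $h$ on the orientation of $\F^u$. Moreover
\begin{equation}\label{norm}
\|hgh^{-1}\|=\lambda\|g\|,\qquad \id\le g\le g'\ \Rightarrow\ \|g\|\le\|g'\|.
\end{equation}

\section{Examples of actions with (pseudo)-Anosov elements}\label{ex}

Here we prove Theorem \ref{flows}. Fix an admissible $\kappa$ and an orientation of $\F^u$, and put $\rho=|\kappa|>\lambda$. Time along the leaves will be given by a measure that $h$ multiplies by $\rho$, and that is infinite near the fixed points of the flow.

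Let $Q$ be the set of singularities. On the torus let $Q=\{0\}$, and regard the four half-leaves at $0$ as separatrices. Let $W$ be the union of the vertical separatrices, without their endpoints. Each horizontal separatrix $\sigma$ is dense, so we can choose $p_\sigma\in\sigma\cap W$. The orbit of $p_\sigma$ accumulates only on $Q$. Hence
$$F=Q\cup\bigcup_\sigma\{h^k(p_\sigma):k\in\Z\}$$
is compact, countable and $h$-invariant.

\begin{lema}\label{cantor}
Let $J$ be a nondegenerate regular horizontal segment with an endpoint at some $p_\sigma$, and let $\epsilon>0$. The interior of $J$ contains a Cantor set $E$ such that $\sup_{z\in E}d(h^iz,F)$ is at most $\epsilon$ for all $i\ge0$, and tends to $0$ as $i\to\infty$.
\end{lema}

\begin{proof}
Put $\Delta(z)=(d(h^iz,F))_{i\ge0}$. For $z\in W$ this belongs to the Banach space $c_0$ of sequences tending to $0$. We claim that each $z\in W$ is a limit, from either side in its horizontal leaf, of points $z_k\in W\setminus\{z\}$ with $\Delta(z_k)\to\Delta(z)$ in $c_0$.

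Let $c$ be the length of the vertical segment from $z$ to a point $q\in Q$, and choose a side. For large $k$, the corresponding horizontal half-leaf at $h^kz$ runs next to a horizontal separatrix $\sigma'$ of $h^kq$. So there is a rectangle of height $c\lambda^{-k}$ with consecutive corners $h^kz$, $h^kq$, $p_{\sigma'}$ and a fourth corner $w_k\in W$. Its width is at most a constant $\ell$. Put $z_k=h^{-k}w_k$. For all $i\ge0$,
$$d(h^iz_k,h^iz)\le\ell\lambda^{i-k},\qquad d(h^iz_k,h^{i-k}p_{\sigma'})\le c\lambda^{-i},\qquad d(h^iz,Q)\le c\lambda^{-i}.$$
We use the first inequality for $i\le k/2$ and the other two for $i\ge k/2$. This gives $\|\Delta(z_k)-\Delta(z)\|_\infty\le\max(\ell,c)\lambda^{-k/2}$ and proves the claim.

The set $\{z\in J:\Delta(z)\in c_0\}$ is complete for the metric $d(z,z')+\|\Delta(z)-\Delta(z')\|_\infty$. By the claim, the closure of $W\cap J$ in this space has no isolated points. Since $\Delta(p_\sigma)=0$, this closure contains a Cantor set $E$, interior to $J$, on which $\|\Delta\|_\infty<\epsilon$. The set $E$ is also a Cantor set for the usual topology. The uniform convergence holds because $\Delta(E)$ is compact in $c_0$.
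\end{proof}

Fix an embedded rectangle centered at each $p_\sigma$. Choose regular horizontal segments $J_j$, $j\ge1$, of length at most $1/j$, each starting at some $p_\sigma$ and interior to its rectangle. We require that each side of each $p_\sigma$ is used infinitely often. Let $E_j\subset J_j$ be given by Lemma \ref{cantor} with $\epsilon=1/j$, and let $\theta_j$ be a probability measure on $E_j$ without atoms. Choose $0<b_j\le\lambda^{-2j}/j$ so that, in the coordinates of the rectangle,
$$K_j=E_j\times[-b_j,b_j]$$
lies in its interior.

For $0\le k\le2j$, the set $h^{-k}K_j$ is within distance $2/j$ of a point of $F$. For $k<0$ it lies in the $2/j$-neighborhood of $F$ by the choice of $E_j$, and it approaches $F$ uniformly as $k\to-\infty$. Therefore
\begin{equation}\label{locfin}
\text{a compact set disjoint from $F$ meets only finitely many $h^{-k}K_j$ with $k\le2j$.}
\end{equation}

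Put the measure $(1-|y|/b_j)\theta_j$ on $E_j\times\{y\}$ for $|y|\le b_j$. For a horizontal segment $I$, let $\mu_j(I)$ be the total mass lying on $I$. This is a continuous function on regular segments. Since there are finitely many rectangles, $\mu_j(I)\le M(1+|I|)$, where $|I|$ is the length of $I$ and $M$ does not depend on $j$. Define
$$\mu(I)=\sum_{j\ge1}\sum_{k\in\Z}\rho^{-k}\mu_j(h^kI).$$
On each leaf, $\mu$ is a Borel measure without atoms. It satisfies $\mu(hI)=\rho\,\mu(I)$, and it is lower semicontinuous on regular segments.

\begin{lema}\label{measure}
\begin{enumerate}
\item On segments disjoint from $F$, $\mu$ is finite and continuous.
\item Nondegenerate segments have positive measure, and half-leaves have infinite measure.
\item A nondegenerate segment that meets $F$ has infinite measure.
\end{enumerate}
\end{lema}

\begin{proof}
Near a segment disjoint from $F$, only finitely many terms with $k\le2j$ are nonzero, by (\ref{locfin}). The remaining terms are bounded by $M(1+|I|)(\lambda/\rho)^k$, and $\sum_j\sum_{k>2j}(\lambda/\rho)^k<\infty$. This gives item 1.

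There is $L$ such that every horizontal segment of length $L$ crosses $K_1$ completely at a level $|y|<b_1/2$, and so has measure at least $1/2$. Together with $\mu(hI)=\rho\,\mu(I)$, this gives item 2.

A nondegenerate segment containing $p_\sigma$ contains infinitely many $E_j$, so its measure is infinite. By scaling, the same holds at each $h^k(p_\sigma)$. Finally, an initial segment of a separatrix $\sigma$ contains points of the backward orbit of $p_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
Removing $F$ cuts the horizontal leaves into oriented open arcs. By Lemma \ref{measure}, $\mu$ identifies each arc with $\R$, up to translation. Let $\phi_t$ be translation by $t$ on each arc and the identity on $F$. The map $h$ multiplies these coordinates by $\kappa$, so $h\phi_th^{-1}=\phi_{\kappa t}$. It remains to prove continuity in $(t,z)$.

If $z\notin F$, take a thin rectangle disjoint from $F$ that contains the segment from $z$ to $\phi_tz$ in its interior. The mass $\xi(x,y)$ between its left side and $(x,y)$ is continuous, and strictly increasing in $x$. So $(\xi,y)$ is a chart, and in it the flow is $(\xi,y)\mapsto(\xi+t,y)$.

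Now let $z_i\to z\in F$ and $|t_i|\le T$, and suppose that $\phi_{t_i}z_i$ does not tend to $z$. Along a subsequence there are regular segments $I_i$ of a fixed small length, starting at $z_i$, with $\mu(I_i)\le T$. We may assume that they converge to a segment $I$ starting at $z$, with no singularity except possibly $z$. By lower semicontinuity, all compact subsegments of $I\setminus\{z\}$ have measure at most $T$. So $\mu(I)\le T$, contradicting item 3 of Lemma \ref{measure}.
\end{proof}

\section{Abelian groups commensurated by a (pseudo)-Anosov map}\label{comm}

In this section and the next, $G$ contains $h$ and commensurates an infinite abelian subgroup $A\subset G\cap\homeo_0(S)$. The rank of $A$ is arbitrary unless stated otherwise.

\begin{lema}\label{bounded}
If $X$ and $Y$ are bounded on $A$, then $S=\T^2$ and $G$ is affine.
\end{lema}

\begin{proof}
Let $M$ be a bound. By (\ref{scaling}), $X$ and $Y$ are at most $M\lambda^{-k}$ on the finite index subgroup $A\cap h^kAh^{-k}\cap h^{-k}Ah^k$. Its elements therefore satisfy
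$$d(az,aw)\le2d(z,w)+2M\lambda^{-k}.$$
Since $k$ is arbitrary and there are finitely many cosets for each $k$, the group $A$ is equicontinuous. Its closure is an infinite compact group, hence a Lie group with a nontrivial identity component $T$.

Replacing $A$ by a finite index subgroup does not change $T$, so $G$ normalizes $T$. By semicontinuity $X$ and $Y$ are bounded on $T$, and then they vanish on $T$ by (\ref{scaling}). Lemma \ref{leafwise} shows that $S=\T^2$ and that $T$ consists of translations. By Lemma \ref{facts} it contains all translations, so its normalizer is the affine group.
\end{proof}

Replacing $h$ by $h^{-1}$ exchanges $X$ and $Y$. So, until the end of Section \ref{orient}, {\it we assume that $X$ is unbounded on $A$.} Equalities between subsets of $\tilde S$ are understood up to deck transformations, which change neither diameters nor heights.

\begin{lema}\label{stretch}
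If $a_i\in A$ and $X(a_i)\to\infty$, there is $z\in\tilde S$ such that $\sup_i\diam a_i(V)=\infty$ for every neighborhood $V$ of $z$.
\end{lema}

\begin{proof}
Let $D\subset\tilde S$ be a compact connected set that projects onto $S$. If the lemma fails, a finite cover of $D$ gives a bound $\diam a_i(D)\le M$. We may assume that $a_i(D)$ meets $D$: on the torus by choosing the lift, and in higher genus because the lift has a fixed point. Then $a_i$ moves the points of $D$, and hence all points, by at most $M+\diam D$. So $X(a_i)$ is bounded, a contradiction.
\end{proof}

\begin{lema}\label{foliation}
The group $G$ preserves $\F^u$.
\end{lema}

\begin{proof}
Choose coset representatives of $A\cap h^{-1}Ah$ in $A$, and let $M$ bound $X$ and $Y$ on them. If $a\in A$ has representative $r$, put $\Theta(a)=har^{-1}h^{-1}\in A$. Then
$$X(\Theta a)\ge\lambda(X(a)-M),\qquad Y(\Theta a)\le\lambda^{-1}(Y(a)+M).$$
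We iterate $\Theta$, starting from an element with $X(a)>\lambda M/(\lambda-1)$. This gives $a_i\in A$ and a constant $R$ with $X(a_i)\to\infty$ and $Y(a_i)\le R$. By Lemma \ref{stretch}, after passing to a subsequence there are balls $V_i$ with
$$\diam V_i\to0,\qquad\diam a_i(V_i)\to\infty.$$

Fix $k\geq1$. Infinitely many $a_i$ lie in one coset of $A\cap h^{-k}Ah^k$; let $r$ be one of them. For those $i$, the element $h^ka_ir^{-1}h^{-k}$ belongs to $A$ and has $Y\le2R\lambda^{-k}$. It sends $h^kr(V_i)$, whose diameter tends to $0$, onto $h^ka_i(V_i)$, whose diameter tends to $\infty$. Choosing $i$ large for each $k$, we get $c_k\in A$ and path connected sets $W_k$ with
$$Y(c_k)\to0,\qquad\diam W_k\to0,\qquad\diam c_k(W_k)\to\infty.$$
The heights of $c_k(W_k)$ tend to $0$. If $g\in A$, then $gc_k(W_k)=c_kg(W_k)$ has height at most $Y(c_k)+\diam g(W_k)$, which tends to $0$ by uniform continuity. Lemma \ref{thin} gives $A\subset\PP$. In particular $Y=0$ on $A$.

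Now let $g\in G$. Infinitely many $a_i$ lie in one coset of $A\cap g^{-1}Ag$; let $r$ be one of them. For those $i$ we have $ga_ir^{-1}g^{-1}\in A$. So the heights of $a_i(V_i)$ and of $ga_i(V_i)=(ga_ir^{-1}g^{-1})(gr(V_i))$ both tend to $0$, and Lemma \ref{thin} applies to $g$. The same holds for $g^{-1}$.
\end{proof}

\begin{lema}\label{transitive}
Every finite index subgroup $A'\subset A$ is topologically transitive: two non-empty open $A'$-invariant sets always meet.
\end{lema}

\begin{proof}
Let $U\subset S$ be the open set of points having a lift with a neighborhood $V$ such that $\sup_{a\in A}\diam a(V)<\infty$. Coset representatives have bounded displacement, so $U$ does not change when $A$ is replaced by a finite index subgroup. Hence $U$ is $h$-invariant. By Lemma \ref{stretch}, $U\ne S$.

Suppose that $U\neq\emptyset$. Then $U$ contains a periodic point of $h$, and therefore its stable and unstable leaves. These are dense, so every point of $\tilde S$ is interior to a polygon $P$, with horizontal and vertical sides, whose boundary projects into $U$. Since $\partial P$ is compact and connected, the curves $a(\partial P)$, $a\in A$, have bounded diameter. Up to deck transformations they lie in a single compact disk, so the disks $a(P)$ have bounded diameter too. This gives $U=S$, a contradiction.

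Thus $U=\emptyset$. Over any non-empty open subset of $S$ we can then find balls $V_i$, and elements $a_i\in A'$, with $\diam V_i\to0$ and $\diam a_i(V_i)\to\infty$. The heights of $a_i(V_i)$ tend to $0$ because $Y=0$ on $A$. We conclude by item 1 of Lemma \ref{thin}.
\end{proof}

\begin{lema}\label{orientable}
The foliation $\F^u$ is orientable.
\end{lema}

\begin{proof}
Suppose not. Then $S$ has genus at least two and $A\subset\LL$. Let $\hat S\to S$ be the orientation cover of $\F^u$. It is a connected branched double cover, whose points away from the singularities are points of $S$ together with a local orientation of the leaf. By Lemma \ref{foliation}, $G$ acts on $\hat S$, commuting with the covering involution $\iota$. The element $h$ acts as a pseudo-Anosov map.

Each $a\in\LL$ is joined to the identity by the isotopy that slides $z$ to $az$ along its leaf at constant speed. This isotopy lifts, so the lifted group $\hat A$ lies in the group $\LL$ of $\hat S$. Since $\hat S$ is not a torus, Lemma \ref{bounded} shows that $X$ is unbounded on $\hat A$. So Lemma \ref{transitive} applies to $\hat A$. But if $\hat a\in\hat A$ is nontrivial, the disjoint open sets $\{\delta_{\hat a}>0\}$ and $\{\delta_{\hat a}<0\}$ are $\hat A$-invariant. Both are non-empty, because $\iota$ exchanges them. This is a contradiction.
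\end{proof}

\section{The orientable case}\label{orient}

Fix an orientation of $\F^u$. Let $C$ be the group of all elements of $\PP$ that commute with some finite index subgroup of $A$, and let $B=C\cap\LL$. Then $A\subset C$, and $G$ normalizes both $C$ and $B$.

\begin{lema}\label{order}
The order $\le$ is total on $B$, and $A$ is central in $C$.
\end{lema}

\begin{proof}
For $g\in B$, the open sets $\{\delta_g>0\}$ and $\{\delta_g<0\}$ are invariant under a finite index subgroup of $A$. By Lemma \ref{transitive} one of them is empty, so $g\ge\id$ or $g\le\id$.

Let $g\in C$ and $a\in A$, and choose $q\ge1$ so that $g$ commutes with $a^q$. Since $\PP/\LL$ is abelian, $gag^{-1}=ca$ with $c\in B$. The equality $(ca)^q=a^q$ reads
$$c\,(aca^{-1})\cdots(a^{q-1}ca^{1-q})=\id.$$
All the factors have the sign of $c$, so $c=\id$.
\end{proof}

\begin{lema}\label{index}
The group $B$ has finite index in $C$.
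\end{lema}

\begin{proof}
Only the torus needs an argument. The center $Z$ of $C$ contains $A$ and is normalized by $h$. So the translations commuting with $Z$ form a closed $h$-invariant subgroup $\Sigma\subset\T^2$. If $\Sigma=\T^2$, then $Z$ consists of translations and $X=0$ on $A$, which we have excluded. Hence $\Sigma$ is finite, say of order $N$.

Let $g\in C$ have the lift $(x+u(x,y),y+c)$, and put $v=(0,c)$. The map $h^{-k}gh^k\in C$ is at distance $O(\lambda^{-k})$ from the translation by $h^{-k}v$. So all accumulation points of $h^{-k}v$ in $\T^2$, as $k\to\infty$, belong to $\Sigma$. It follows that $h^{-k}(Nv)\to0$, so $Nv$ lies on the unstable leaf of $0$. Writing $\Lambda$ for the group of $y$-coordinates of deck translations, this says that $Nc\in\Lambda$. The homomorphism $g\mapsto c\bmod\Lambda$ thus sends $C$ into the finite group $\frac1N\Lambda/\Lambda$, and its kernel is $B$.
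\end{proof}

In particular $A\cap B$ has finite index in $A$. Fix $f\in A\cap B$ with $f>\id$, and put $f_k=h^{2k}fh^{-2k}$. These are positive central elements of $B$ with $\|f_k\|=\lambda^{2k}\|f\|$. Since the order is total, (\ref{norm}) gives $f_k<f_{k+1}$.

\begin{lema}\label{arch}
If $A$ has finite rank, then $f_1\le f^N$ for some $N\geq1$.
\end{lema}

\begin{proof}
Each $f_k$ has a positive power in $A$. So there is a relation $\prod_{k=0}^rf_k^{c_k}=\id$ with $c_r>0$, and $r\ge1$ because $\LL$ is torsion free. With $N=\sum_{k<r}|c_k|$ we get
$$f_r\le f_r^{c_r}=\prod_{k<r}f_k^{-c_k}\le f_{r-1}^N.$$
Now conjugate by $h^{2-2r}$.
\end{proof}

\begin{lema}\label{flow}
If $f_1\le f^N$ for some $N\geq1$, then $B=\{\phi_t:t\in\R\}$ for a $\kappa$-flow with $\phi_1=f$. The map $t\mapsto\phi_t$ is increasing, and $\kappa$ is admissible.
\end{lema}

\begin{proof}
By (\ref{norm}), each $g>\id$ in $B$ satisfies $f_{-k}<g<f_k$ for large $k$. The hypothesis gives $f_k\le f_{-k}^{N^{2k}}$. So $B$ is Archimedean, and there is an increasing embedding $\tau:B\to\R$ with $\tau(f)=1$. Conjugation by $h$ induces a monotone automorphism of $\tau(B)$, which must be multiplication by some $\kappa$. The sign of $\kappa$ is the one required for admissibility, and $\kappa^2=\tau(f_1)>1$. In particular $\tau(B)$ is dense.

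If $|\tau(g)|\le\kappa^{-2k}$, then $\|g\|\le\lambda^{-2k}\|f\|$. Thus $\tau^{-1}$ extends, by uniform limits, to a continuous flow $(\phi_t)$ in $\LL$. This flow is strictly increasing in $t$ and satisfies $h\phi_th^{-1}=\phi_{\kappa t}$. By Lemma \ref{order} each $\phi_t$ commutes with $A$, so $B=\{\phi_t:t\in\R\}$.

It remains to see that $|\kappa|>\lambda$. Let $(\psi_r)$ be the unit speed horizontal flow. It is defined almost everywhere, and it is ergodic for the flat area, which we normalize to be $1$. For $r>0$ put
$$T_r(z)=\inf\{t\geq0:\delta_{\phi_t}(z)\ge r\}\in(0,\infty].$$
Then $T_{r+s}=T_r+T_s\circ\psi_r$. By the ergodic theorem, $T_r/r$ converges almost everywhere, as $r\to\infty$, to the constant $e=\int T_1\in(0,\infty]$. Also $T_{\lambda^2r}\circ h^2=\kappa^2T_r$, and $h$ preserves area. Hence, for fixed $r$, the functions
$$(\kappa/\lambda)^{2k}\,T_r/r$$
converge in distribution to $e$ as $k\to\infty$.

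Take $r<\|f\|$, so that $T_r\le1$ on a non-empty open set. Since $e>0$, we cannot have $|\kappa|<\lambda$. If $|\kappa|=\lambda$, then $T_r=re<\infty$ almost everywhere, so $\delta_{\phi_{re}}\equiv r$ by continuity. Then there are no singularities, and $\phi_{re}$ is a translation of the torus. It follows that $X\le2r$ on $B$, so $X$ is bounded on $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Suppose first that $A\cap\homeo_0(S)$ is infinite. It is commensurated by $G$, and we work with it in place of $A$. If $X$ and $Y$ are bounded on it, Lemma \ref{bounded} gives item 2. Otherwise, inverting $h$ if necessary, Lemmas \ref{arch} and \ref{flow} give a $\kappa$-flow $B$ with $\kappa$ admissible.

Let $G_0=G\cap\homeo_0(S)$, which lies in $\PP$ by Lemma \ref{foliation}. An element $g\in G_0$ normalizes $B$ and preserves its order, so $g\phi_tg^{-1}=\phi_{ct}$ for some $c>0$. Since $g$ has bounded displacement, $\|\phi_{ct}\|-\|\phi_t\|$ is bounded in $t$. Replacing $t$ by $\kappa t$ multiplies this difference by $\lambda$, so it vanishes. Hence $\|\phi_{c^j}\|=\|f\|$ for all $j\in\Z$, and continuity at $t=0$ forces $c=1$. Therefore $G_0$ commutes with $A\cap B$, and so $G_0\subset C$.

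By Lemma \ref{index}, $G\cap B$ has finite index in $G_0$. By Lemmas \ref{foliation} and \ref{facts}, $\langle[h]\rangle$ has finite index in $G/G_0$. So the elements $\phi_th^k$ of $G$ form a subgroup of finite index. Such an element commutes with $f$ only if $k=0$, so $B$ contains a finite index subgroup of the original group $A$. This is item 3.

Suppose now that $A\cap\homeo_0(S)$ is finite. We claim that the image $\bar A$ of $A$ in $\Mod(S)$ is virtually cyclic. On the torus this holds for every abelian subgroup of $GL_2(\Z)$. In higher genus we may pass to finite index and assume that $\bar A$ is torsion free and orientation preserving. By \cite{blm}, the canonical reduction systems of its elements together form a multicurve. A class and its nontrivial powers have the same system, so $[h]$ preserves this multicurve, which must then be empty. The nontrivial elements of $\bar A$ are therefore pseudo-Anosov, and such classes have virtually cyclic centralizers \cite{mc}. This proves the claim.

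We may thus assume that $A=\langle a\rangle$, with $[a]$ of infinite order. Then $ha^ph^{-1}=a^{\pm p}$ for some $p\geq1$, so $a^p$ commutes with $h^2$. By Lemma \ref{leafwise}, $a$ and $h$ have a common nontrivial power. Hence each $g\in G$ satisfies $gh^qg^{-1}=h^{\pm q}$ for some $q\geq1$, and a subgroup of index at most two in $G$ preserves both foliations. In higher genus, Lemmas \ref{leafwise} and \ref{facts} give item 1. On the torus, let $L$ be the linear map isotopic to $g$. Then $L^{-1}g\in\homeo_0(S)$ commutes with $h^q$, so it is a translation. This gives item 2.
\end{proof}

\section{Actions of $BS(m,n)$ with (pseudo)-Anosov elements}

\begin{lema}\label{elementary}
Let $f$ have infinite order and satisfy $hf^ph^{-1}=f^q$ with $pq\ne0$. If $\langle f,h\rangle$ is virtually cyclic or affine, then $[f]$ has infinite order and $|p|=|q|$.
\end{lema}

\begin{proof}
It is enough to show that $[f]$ has infinite order. In the virtually cyclic case, $f$ and $h$ have a common nontrivial power. In the affine case, suppose that a power of $f$ is the translation by $v$. Then $(ph-q\id)v=0$ in $\T^2$. This integer matrix is nonsingular because $h$ has irrational eigenvalues. So $v$ has finite order, a contradiction.
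\end{proof}

\begin{proof}[Proof of Theorem \ref{equation}]
If $n/m$ is admissible, take the time-one map of the flow given by Theorem \ref{flows}.

Conversely, let $f$ be a solution of infinite order. The group $\langle f,h\rangle$ commensurates $\langle f\rangle$, and Lemma \ref{elementary} excludes items 1 and 2 of Theorem \ref{structure}. So $f^k=\phi_t$ for some $k\ge1$ and $t\ne0$, where $(\phi_t)$ is a $\kappa$-flow for $h$ or for $h^{-1}$, with $\kappa$ admissible for that map. The relation gives $\kappa=n/m$ in the first case and $\kappa=m/n$ in the second. Since $|\kappa|>1$, the first case holds. Rescaling time, we get $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faithful}]
For item 1, let $G$ be the image of the action, $h\in G$ a (pseudo)-Anosov element, and $f$ the image of $b$. We apply Theorem \ref{structure} to $A=\langle f\rangle$. In its first and third cases $G$ is virtually metabelian. In the affine case $[f]$ has infinite order by Lemma \ref{elementary}. The commensurator of an infinite cyclic subgroup of the virtually free group $GL_2(\Z)$ is virtually cyclic, so $G$ is again virtually metabelian. If $|m|\ge2$, then $BS(m,n)$ contains a non-abelian free group, and the action is not faithful.

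For item 2, a faithful action requires $|m|=1$ by item 1. It also requires $|n|>1$, since otherwise $\langle a^2,b\rangle\cong\Z^2$ would centralize $h^2$, contradicting Lemma \ref{leafwise}. Then $n/m$ is admissible by Theorem \ref{equation}.

Conversely, if $|m|=1$ and $n/m$ is admissible, take an $(n/m)$-flow. The formula $(t,k)\mapsto\phi_th^k$ defines an action of $BS(m,n)=\Z[1/n]\rtimes\Z$. It is faithful because $[h]$ has infinite order and $\phi_t\ne\id$ for $t\ne0$.
\end{proof}

\section{The conservative case}

\begin{proof}[Proof of Theorem \ref{conservative}]
The proof of Theorem \ref{structure} uses the rank only through Lemma \ref{arch}. So it suffices to reach a contradiction in the setting of Section \ref{orient}. Let $\nu$ be the invariant measure, and let $f>\id$ be the element fixed there. Since $\nu$ has full support, $c=\int\delta_f\,d\nu>0$. By invariance,
$$\|f^N\|\ge\int\delta_{f^N}\,d\nu=Nc.$$
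For large $N$ this exceeds $\|f_1\|$. So $f_1\le f^N$, and Lemma \ref{flow} applies. With $N=\lfloor\kappa^{2k}\rfloor$ we have $f^N\le f_k$, and therefore
$$\lfloor\kappa^{2k}\rfloor\,c\le\lambda^{2k}\|f\|\qquad\text{for all }k\ge1.$$
This contradicts $|\kappa|>\lambda$. The last assertion of the theorem follows from Lemma \ref{elementary}.
\end{proof}

\section{An example of infinite rank}

To prove Proposition \ref{rank}, we repeat the construction of Section \ref{ex} with an infinitely large $\kappa$. Let $S=\T^2$ and let $h$ have positive eigenvalues. We work in $\R^2$, with eigencoordinates $(x,y)$. Let $\Gamma$ be the countable group of affine maps of the $y$-axis induced by $h$ and the deck translations.

Order the field of Laurent series $\K=\Q((\omega^{-1}))$ so that $\omega$ exceeds every rational. It is Cauchy complete, and $\Q(\omega)$ is a countable dense subfield. Its Dedekind completion $\bar\K$ is thus homeomorphic to $\R$, and $\K$ acts on $\bar\K$ by translations. Inside $\bar\K$, the set $\K=\bigcap_k\bigcup_{a\in\K}(a,a+\omega^{-k})$ is a dense $G_\delta$.

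A $\K$-valued function $g$, defined on a dense subset of a space, is {\it tame} if $\{g\le a\}$ and $\{g\ge b\}$ have disjoint closures whenever $a<b$. Tameness is a local property. It is preserved by maxima, minima, multiplication by constants and uniform limits.

\begin{lema}\label{tame}
There are a residual $\Gamma$-invariant set $H\subset\R$ and a countable $\Gamma$-invariant $\Q(\omega)$-vector space $\GG$ of tame functions $H\to\K$ with the following properties. It contains $1$ and is closed under maxima and minima. For each $y\in\R$ it contains functions with values in $[0,1]$, equal to $1$ near $y$, with arbitrarily small support.
\end{lema}

\begin{proof}
Write $\bar\K\setminus\K$ as an increasing union of nowhere dense compact sets $N_i$. Fix $i$ and $\gamma\in\Gamma\setminus\{\id\}$. Among increasing homeomorphisms $q:\bar\K\to\R$, the condition $q(N_i)\cap\gamma q(N_i)=\emptyset$ is open. It is also dense, since a small perturbation squeezes $q(N_i)$ near a finite set disjoint from its $\gamma$-image. By Baire's theorem some $q$ satisfies all these conditions.

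Put $p=q^{-1}$. For each $y\in\R$, at most one $\gamma$ has $p(\gamma y)\notin\K$. Let $H$ be the set of $y$ for which there is none. Near any $y\in\R$, a linear combination of $1$ and the functions $p\circ\gamma$ is the sum of one tame function and a function that has a limit in $\K$ at $y$. So it is tame.

Let $\GG$ be the vector lattice over $\Q(\omega)$ generated by these functions. Its elements are maxima of minima of linear combinations, hence tame. The required bump functions have the form $\max(0,\min(1,c(p-a),c(b-p)))$ with $a,b,c\in\Q(\omega)$.
\end{proof}

Take $F$, $E_j$ and $K_j$ as in Section \ref{ex}, and remove from $H$ the countably many $y$-coordinates of lifts of points of $F$.

We can shrink the $E_j$ so that the sets $h^{-k}K_j$ are pairwise disjoint. For this, delete from the disjoint union of the $E_j$ the countably many points on periodic vertical leaves. The result is a Polish space without isolated points. Call two of its points related if some iterates of them lie on the same vertical leaf. This relation is $F_\sigma$ with countable classes, hence meager. By Mycielski's theorem \cite{my}, there is a dense countable union of Cantor sets in which no two distinct points are related. We replace each $E_j$ by a Cantor subset lying in this union.

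Fix a lift of each $K_j$, and regard $E_j$ as a subset of the $x$-axis. Choose $\beta_j\in\GG$ with $0\le\beta_j\le\omega^j$, supported in the $y$-range of $K_j$ and equal to $\omega^j$ near its midpoint. Enumerate $\GG=\{g_1,g_2,\dots\}$. We assign an element of $\GG$ to each component (gap) of $\R\setminus E_j$. The left and right unbounded gaps receive $0$ and $\beta_j$. At step $i$, between each two consecutive gaps already treated, with functions $u\le v$, we pick a longest gap and assign to it $\max(u,\min(g_i,v))$. Every gap is eventually treated. For $x\notin E_j$ and $y\in H$, let $\xi_j(x,y)$ be the value at $y$ of the function assigned to the gap of $x$. It is nondecreasing in $x$.

\begin{lema}\label{bump}
For every $g\in\GG$, the function $\xi_j(x,y)+g(y)$ is tame on $\R^2$.
\end{lema}

\begin{proof}
Suppose that $(x,y)$ lies in the closures of both $\{\xi_j+g\le a\}$ and $\{\xi_j+g\ge b\}$, with $a<b$. Take $c\in\Q(\omega)$ with $a<c<b$. Since $g$ and $g+\beta_j$ are tame, $g<c<g+\beta_j$ near $y$. Consider the step at which $g_i=c-g$. One of the finitely many gaps $O$ treated at that step has a function $u$ with $u+g=c$ at points accumulating on $y$. By tameness, $a<u+g<b$ near $y$. So near this level the first set lies to the left of $O$ and the second to its right, a contradiction.
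\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Call a horizontal line {\it good} if its $y$-coordinate is in $H$, and a vertical line {\it good} if it misses all lifts of the sets $h^{-k}K_j$. A good point lies on good lines of both kinds, and a good segment is a horizontal segment with good endpoints. Good points are dense in each good horizontal line. For a good segment $I$, let $\mu_j(I)$ be the sum of the increments of $\xi_j$ over all deck translates of $I$, and put
$$\mu(I)=\sum_{j\geq1}\sum_{k\in\Z}\omega^{-k}\mu_j(h^kI).$$
The $(j,k)$ term is less than $\omega^{j+1-k}$. By (\ref{locfin}), the series converges uniformly over the good segments in any compact rectangle disjoint from the lift of $F$. Also $\mu(hI)=\omega\mu(I)$. The crossings used to prove items 2 and 3 of Lemma \ref{measure} now give:
\begin{enumerate}
\item[(i)] there is $L$ such that good segments of length at least $\lambda^kL$ have mass at least $\omega^k$, for all $k\in\Z$;
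\item[(ii)] if good segments $I_i$ converge to a nondegenerate segment meeting the lift of $F$, then $\mu(I_i)$ eventually exceeds any given element of $\K$.
\end{enumerate}

In a rectangle disjoint from the lift of $F$, the signed mass measured from a good vertical line is a tame function. Indeed, the sets $h^{-k}K_j$ are disjoint, so each partial sum is locally either an element of $\GG$ or a rescaled copy of a function from Lemma \ref{bump}, and the convergence is uniform.

By (i) and tameness, $\mu$ maps the good points of a good horizontal line increasingly onto a dense subset of $\K$. It therefore identifies that line with $\bar\K$, up to a translation. For $a\in\K$, let $\phi_a$ be translation by $a$ on each good horizontal line. By (i), $\phi_a$ has bounded displacement.

We claim that $\phi_a$ extends continuously to $\R^2$. Let $z_i,z_i'\to z$ lie on good horizontal lines, with $\phi_az_i\to w$ and $\phi_az_i'\to w'$. Suppose that $w$ is strictly to the left of $w'$. By (ii), each of the segments $[z,w]$ and $[z,w']$ is degenerate or misses the lift of $F$. They are not both degenerate, so both lie inside a rectangle that misses it. Choose good vertical lines $x_1<x_2$ between $w$ and $w'$, and let $\xi$ be the signed mass measured from $x_2$. By (i) there is $k$ such that, for large $i$,
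$$\xi(z_i)\le-a-\omega^{-k},\qquad\xi(z_i')\ge-a.$$
These inequalities persist when $z_i$ is moved slightly to the left, and $z_i'$ slightly to the right, to good points. This contradicts tameness and proves the claim.

By density, the extensions satisfy $\phi_a\phi_b=\phi_{a+b}$ and $h\phi_ah^{-1}=\phi_{\omega a}$, and they commute with the deck group. So they define an injective homomorphism $\K\to\LL$. Let $f=\phi_1$. Then $G=\langle f,h\rangle\cong\Z\wr\Z$ normalizes the abelian group $A=\{\phi_a:a\in\Z[\omega^{\pm1}]\}$, and it is not virtually cyclic.

The nontrivial powers of $f$ fix $F$, so they are not translations. Hence $G$ is not affine, and by Lemma \ref{leafwise} no such power lies in a flow along $\F^s$. Finally, $\id<f^N<\phi_\omega$ for all $N\ge1$, so $\|f^N\|$ is bounded. By (\ref{norm}), no nontrivial power of $f$ lies in a $\kappa$-flow. All three conclusions of Theorem \ref{structure} fail.
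\end{proof}

\end{document}
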